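\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Counting permutation patterns bit by bit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berendsohn, Kozma, and Marx (2019) showed that the occurrences of a length-$k$ pattern in a length-$n$ permutation can be detected, and even counted, in time $n^{k/4+o(k)}$. Their proof and its recent refinement by Gaspers (2026) both depend on strong bounds for the pathwidth of sparse graphs.

We give a short, elementary proof that uses no outside result. After guessing the first bit in which consecutive indices of an occurrence differ, we are left with a Boolean \emph{constraint satisfaction problem} with about $\sqrt{k}$ constraints. We order the constraints greedily and apply dynamic programming. The constant $1/4$ is the maximum of $x(1-x)$.

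With one further argument, the same method gives the running time $n^{k/5+o(k)}$, which improves on the best bound known to us.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$, and let $\tau$ (the \emph{text}) and $\pi$ (the \emph{pattern}) be permutations of $[n]$ and $[k]$. An \emph{occurrence} of $\pi$ in $\tau$ is a sequence of indices $x_1<\dots<x_k$ such that $\tau(x_1),\dots,\tau(x_k)$ are in the same relative order as $\pi(1),\dots,\pi(k)$. For instance, the entries $1,5,3$ of $\tau=(4,1,5,3,6,2)$ give an occurrence of $(1,3,2)$, whereas $(1,2,3,4)$ does not occur in $\tau$.

\emph{Permutation Pattern Matching} (PPM) asks whether an occurrence exists. The problem is NP-complete~\cite{BBL}. Exhaustive search takes roughly $n^k$ steps. Albert, Aldred, Atkinson, and Holton~\cite{AAAH} lowered the exponent to $2k/3+1$, and Ahal and Rabinovich~\cite{AR} to $0.47k+o(k)$. Berendsohn, Kozma, and Marx then obtained the following result, which is our main subject.

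\begin{theorem}[\cite{BKM}]\label{thm:main}
PPM can be decided, and the occurrences of $\pi$ in $\tau$ can be counted, in deterministic time $n^{k/4+o(k)}$.
\end{theorem}

The proof in~\cite{BKM} treats PPM as a \emph{constraint satisfaction problem} (CSP) on a graph of maximum degree four. Most of its difficulty lies in a chain of three earlier results: the bisection theorem of Monien and Preis for cubic graphs~\cite{MP}, the pathwidth bound that Fomin and H{\o}ie derived from it~\cite{FH}, and the extension of that bound to higher degrees~\cite{FGSS}. These give the exponent $k/3$. It is then reduced to $k/4$ by cutting the text into strips and guessing the strip of each entry, following Cygan, Kowalik, and Soca{\l}a~\cite{CKS}.

Recently, Gaspers~\cite{Gaspers} found another route to such pathwidth bounds, based on correlated Gaussian labels, concentration, and derandomization. Its basic form can replace the first two links of the chain. Its refined, computer-assisted form, again combined with strips, gives the exponent $253k/1215+o(k)\approx 0.208k$.

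Our proof of Theorem~\ref{thm:main} needs no width bound for graphs of small degree, and no probability. We take the \emph{bits} of $x_1,\dots,x_k$ as variables. Once we know where $x_i$ and $x_{i+1}$ first differ, we can enforce $x_i<x_{i+1}$ by letting the two numbers share their leading variables. The comparisons between values are packed into about $\sqrt k$ constraints, in such a way that almost every $x_i$ appears in only one. The total size of the constraints is then about $k\log n$. Finally, an averaging argument shows that if the constraints are processed in greedy order, only about a quarter of this many bits must be remembered at any time. The complete proof is in \S\,\ref{sec:prel} and \S\,\ref{sec:csp}.

\paragraph{A smaller exponent.}
The above algorithm is slow only if many bits are shared, and in that case there are few candidate occurrences. In \S\,\ref{sec:fifth} we turn this observation into a stronger bound. That section is not needed for Theorem~\ref{thm:main}.

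\begin{theorem}\label{thm:fifth}
The occurrences of $\pi$ in $\tau$ can be counted in deterministic time $n^{k/5+o(k)}$.
\end{theorem}

\paragraph{Further related work.}
Our tools are familiar ones, and the contribution lies in how they are combined. Splitting a comparison according to the first differing bit is the folklore idea behind range trees. It has been used to evaluate inequality and intersection joins in databases~\cite{TGR,ACKO}, and here it can be seen as a version of the strips of~\cite{CKS,BKM} that works at all scales at once. Cutting the pattern into long intervals is an idea from the $n^{0.44k+o(k)}$ algorithm of Kozma~\cite{Kozma19}. The dynamic program is standard, see e.g.\ Seidel~\cite{Seidel}. Greedy ordering is a common heuristic for it, and our Lemma~\ref{lem:order} is a counterpart of the fact that a random bisection cuts about half of the edges of a graph. In \S\,\ref{sec:fifth} we also use the meet-in-the-middle technique of Horowitz and Sahni~\cite{HS}; compare the $\widetilde O(n^{\lceil k/2\rceil})$ counting algorithm of Beniamini and Lavee~\cite{BL}, which is based on range searching.

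For fixed $k$, Guillemot and Marx~\cite{GM} decide PPM in linear time, by a method that does not count occurrences. For bounds in terms of $n$ alone we refer to~\cite{GR,Kozma26}. The latter work also uses a Boolean encoding, but a different one, with a variable for every entry of the text.

\section{Preliminaries}\label{sec:prel}

We assume $2\le k\le n$. By transitivity, a tuple $(x_1,\dots,x_k)\in[n]^k$ is an occurrence if and only if
\begin{align}
x_i&<x_{i+1} &&\text{for all } i\in[k-1], \text{ and}\label{eq:index}\\
\tau(x_i)&<\tau(x_{i'}) &&\text{whenever } \pi(i')=\pi(i)+1.\label{eq:value}
\end{align}

Let $\ell=\lfloor\log_2 n\rfloor+1$, so that $2^\ell\le 2n$. We write numbers with $\ell$ bits, and denote by $x[h]$ the $h$-th bit of $x$, counting from the most significant. For $d\in[\ell]$, let $x<_d y$ mean that
\[
x[h]=y[h]\ \text{ for all } h<d,\qquad x[d]=0,\qquad y[d]=1 .
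\]
Then $x<y$ holds if and only if $x<_d y$ for some $d$, and this $d$ is unique.

Since $\log(2\ell)/\log n\to0$ as $n\to\infty$, and since $n\ge k$, we have $(2\ell)^{O(k)}\le n^{o(k)}$, where the $o(k)$ term depends on $k$ only.

\section{Pattern matching as Boolean constraint satisfaction}\label{sec:csp}

A \emph{Boolean CSP} consists of constraints $c_1,\dots,c_q$. Each $c_j$ is an arbitrary condition on a set $V_j$ of $0/1$ variables, called its \emph{scope}. A \emph{solution} is an assignment to $V_1\cup\dots\cup V_q$ that satisfies every constraint. The \emph{boundaries} of the sequence $V_1,\dots,V_q$ are the sets
\[
B_t=(V_1\cup\dots\cup V_t)\cap(V_{t+1}\cup\dots\cup V_q),\qquad 0\le t\le q .
\]
In particular, $B_0=B_q=\emptyset$. We first show that the boundaries can be made small, and that small boundaries make counting fast.

\begin{lemma}\label{lem:order}
Any $q\ge2$ sets, each of size at most $w$, can be ordered in polynomial time so that every boundary has size at most $w(q+2)/4$.
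\end{lemma}

\begin{proof}
The boundary $B_t$ depends only on which sets occupy the first $t$ places. We fill the places from left to right, always choosing the set that makes the next boundary smallest.

Suppose that $t$ sets are placed and $r=q-t\ge2$ remain. For a remaining set $V$, let $U(V)$ consist of the elements of $V\cap B_t$ that lie in no other remaining set. If $V$ is placed next, then $U(V)$ leaves the boundary, and only elements of $V\setminus B_t$ can enter it. The boundary thus grows by at most
\[
w-\bigl(|V\cap B_t|+|U(V)|\bigr).
\]
Sum the bracket over the $r$ remaining sets. Every element of $B_t$ is counted at least twice: either it lies in at least two remaining sets, or it lies in exactly one, say $V$, and then also in $U(V)$. So for some $V$ the bracket is at least $2|B_t|/r$, and
\[
|B_{t+1}|\le w+\frac{r-2}{r}\,|B_t| .
\]
It follows by induction that $|B_t|\le w\,t(q-t)/(q-1)$. Indeed, this holds for $t=0$, and as $q=t+r$,
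\[
w+\frac{r-2}{r}\cdot\frac{w\,t\,r}{q-1}=\frac{w\,(t+1)(r-1)}{q-1}.
\]
Finally, $t(q-t)\le q^2/4\le (q-1)(q+2)/4$.
\end{proof}

\begin{lemma}\label{lem:dp}
If all scopes of a Boolean CSP have size at most $w$ and all boundaries have size at most $b$, then its solutions can be counted with $O(q\,2^{b+w})$ constraint evaluations, table accesses, and additions.
\end{lemma}

\begin{proof}
For an assignment $\beta$ to $B_t$, let $N_t(\beta)$ be the number of its extensions to $V_1\cup\dots\cup V_t$ that satisfy $c_1,\dots,c_t$. The only entry of $N_0$ is $1$, and the only entry of $N_q$ is the answer. The set $B_{t-1}\cup V_t$ contains $B_t$, and meets $V_1\cup\dots\cup V_{t-1}$ exactly in $B_{t-1}$. Hence we obtain $N_t$ from a table of zeros as follows: for each of the at most $2^{b+w}$ assignments $\alpha$ to $B_{t-1}\cup V_t$, if $\alpha$ satisfies $c_t$, add $N_{t-1}(\alpha|_{B_{t-1}})$ to $N_t(\alpha|_{B_t})$.
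\end{proof}

\paragraph{The algorithm.}
We now prove Theorem~\ref{thm:main}. For each of the $\ell^{k-1}$ vectors $(d_1,\dots,d_{k-1})\in[\ell]^{k-1}$, we count the occurrences with $x_i<_{d_i}x_{i+1}$ for all $i\in[k-1]$, and we add up the results. Every occurrence is counted exactly once.

Fix such a vector. Take a Boolean variable for every bit $x_i[h]$, where $i\in[k]$ and $h\in[\ell]$, but use \emph{the same variable} for $x_i[h]$ and $x_{i+1}[h]$ whenever $h<d_i$. Call $x_i$ \emph{admissible} if
\[
x_i\in[n],\qquad x_i[d_i]=0\ \ (\text{if } i<k),\qquad x_i[d_{i-1}]=1\ \ (\text{if } i>1).
\]
The occurrences to be counted correspond one-to-one to the assignments in which every $x_i$ is admissible and \eqref{eq:value} holds.

Let $q=\lceil\sqrt k\,\rceil$, and cover the pattern by the horizontal \emph{bands}
\[
I_j=\{\,i\in[k] \mid (j-1)q\le\pi(i)\le jq\,\},\qquad j\in[q].
\]
The scope $V_j$ consists of the bits of all $x_i$ with $i\in I_j$. The constraint $c_j$ states that these $x_i$ are admissible and that \eqref{eq:value} holds for $i,i'\in I_j$. Any two entries with consecutive values lie in a common band, so the solutions of this CSP are exactly the assignments we wish to count.

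A band has at most $q+1$ entries, so each scope has size at most $w=(q+1)\ell$. We order the constraints by Lemma~\ref{lem:order} and count the solutions by Lemma~\ref{lem:dp}, with
\[
b+w=\frac{(q+1)(q+6)}{4}\,\ell=\Bigl(\frac k4+O(\sqrt k)\Bigr)\ell .
\]
Each operation takes time polynomial in $n$. The total running time is therefore at most
\[
\ell^{k-1}\cdot(2n)^{k/4+O(\sqrt k)}=n^{k/4+o(k)},
\]
and Theorem~\ref{thm:main} is proved. \qed

\section{Improved exponent}\label{sec:fifth}

For Theorem~\ref{thm:fifth} we guess the first differing bit in \eqref{eq:value} as well. Let $G$ be the multigraph on $[k]$ that has an \emph{index edge} for each comparison in \eqref{eq:index} and a \emph{value edge} for each comparison in \eqref{eq:value}. It is connected and has maximum degree at most four. Give each edge $e$ a label $d(e)\in[\ell]$, and replace $<$ by $<_{d(e)}$ in its comparison. There are $\ell^{2k-2}\le n^{o(k)}$ labelings, so it suffices to count the occurrences that conform to one fixed labeling.

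For $h\in[\ell]$, let $G_h$ be the spanning subgraph of $G$ formed by the edges with $d(e)>h$. For a component $K$ of $G_h$, set $a(K)=0$ if $K$ has at most three vertices and is connected by its value edges alone. Otherwise, let $a(K)$ count the vertices of $K$ that are incident to an index edge of $G_h$. Define $a'(K)$ in the same way, with the two kinds of edges exchanged. Let $M$ be the total number of components of $G_1,\dots,G_\ell$, and let $A$ and $A'$ be the sums of $a(K)$ and $a'(K)$ over these $M$ components.

\begin{lemma}\label{lem:min}
$\min\{A/4,\ A'/4,\ M/2\}\le k\ell/5$.
\end{lemma}

\begin{proof}
We claim that a component $K$ with $v$ vertices satisfies $3a(K)+3a'(K)+8\le 8v$. For $v=1$ we have $a(K)=a'(K)=0$. For $v\ge4$ the left side is at most $6v+8\le8v$. Let $v\in\{2,3\}$. If $a(K)=v$, then every vertex meets an index edge, so these edges connect $K$, and $a'(K)=0$. Likewise, $a'(K)=v$ implies $a(K)=0$. Hence $a(K)+a'(K)\le 2v-2$, and the left side is at most $6v+2\le 8v$.

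Summing over all components gives $12\cdot\frac A4+12\cdot\frac{A'}4+16\cdot\frac M2\le 8k\ell$, and the coefficients on the left add up to $40$.
\end{proof}

It remains to give algorithms with running times $2^{A/4}$, $2^{A'/4}$, and $2^{M/2}$, up to factors $n^{o(k)}$. For each labeling we then run the one with the smallest bound. We use twice that items of weight at most $u$ and total weight $L$ can be \emph{balanced} into $p$ groups of weight at most $L/p+u$ each, by always adding the next item to the lightest group.

\paragraph{Few shared bits.}
Take the CSP of \S\,\ref{sec:csp}, with $d_i$ the label of the index edge $\{i,i+1\}$, and let the constraints test the labeled form of \eqref{eq:value}. Call a variable \emph{shared} if it lies in at least two scopes, and let $S_j$ be the set of shared variables in $V_j$. We claim that
\[
L:=\sum_{j}|S_j|\le A+O(q\ell).
\]
There are $O(q)$ indices $i$ for which $\pi(i)$ is within distance two of a multiple of $q$. Each lies in at most two bands, so their bits contribute $O(q\ell)$ to $L$. Any other index $i$ lies in a single band, so each bit $x_i[h]$ contributes at most one. The variable of this bit is used only by indices joined to $i$ by a path of index edges in $G_h$. Let $K$ be the component of $i$ in $G_h$, and suppose that $i$ is not counted in $a(K)$. Then either $i$ meets no index edge of $G_h$, or $K$ consists of at most three entries with consecutive values, which lie only in the band of $i$. In both cases $x_i[h]$ is not shared. The claim follows.

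Balance the constraints into $p=\lceil\sqrt q\,\rceil$ groups, giving $c_j$ the weight $|S_j|\le w$. For each group form the union of its sets $S_j$. Order these $p$ unions by Lemma~\ref{lem:order}, and list the constraints group by group. A variable in a boundary of this list is shared, and lies either in the union of the current group or in the boundary that follows that group. As $L=O(k\ell)$, every boundary has size at most
\[
\Bigl(\frac Lp+w\Bigr)\Bigl(1+\frac{p+2}{4}\Bigr)\le\frac A4+O(k^{3/4}\ell).
\]
Lemma~\ref{lem:dp} now gives the running time $2^{A/4}n^{o(k)}$.

Setting $y_{\pi(i)}=\tau(x_i)$ maps the occurrences of $\pi$ in $\tau$ bijectively to those of $\pi^{-1}$ in $\tau^{-1}$, and exchanges index edges with value edges. The same algorithm, applied to the inverses, thus runs in time $2^{A'/4}n^{o(k)}$.

\paragraph{Few components.}
Build a spanning tree $T$ of $G$ greedily, in order of decreasing labels. Then $T$ contains a spanning tree of every component of every $G_h$. So the number of edges of $T$ with $d(e)\le h$ is one less than the number of components of $G_h$. Summing over $h$, we get
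\[
\sum_{e\in T}\bigl(\ell-d(e)\bigr)\le M .
\]
Root $T$, and repeatedly detach a minimal rooted subtree with at least $q$ vertices. Together with the remainder, this gives at most $q+1$ \emph{pieces}, each with at most $4q$ vertices. Give a piece $P$ the weight $u(P)=\ell+\sum_{e\in P}(\ell-d(e))\le 4q\ell$.

If $e$ joins $i$ to $i'$ and $x_i$ is known, then the first $d(e)$ bits of $x_{i'}$ or of $\tau(x_{i'})$ are determined, which leaves at most $2^{\ell-d(e)}$ choices for $x_{i'}$. Hence at most $2^{u(P)}$ tuples $(x_i)_{i\in P}$ with entries in $[n]$ satisfy the edges of $P$, and we can list them by traversing $P$. Balance the pieces into two \emph{sides}, each of weight at most $M/2+O(q\ell)$. For each side, list all combinations of the tuples of its pieces, and keep those that satisfy every edge of $G$ within the side.

For an edge $e$ between the sides, a combination determines one of the two numbers compared by $e$. Discard the combination unless bit $d(e)$ of this number is as $<_{d(e)}$ requires, and record the first $d(e)-1$ bits. The records for all such edges, in a fixed order, form the \emph{key} of the combination. Two combinations from opposite sides make up a conforming occurrence exactly if their keys are equal. We sort both lists by key and add up the products of the multiplicities of equal keys. This takes time $2^{M/2}n^{O(\sqrt k)}$.

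By Lemma~\ref{lem:min}, the best of the three algorithms runs in time $2^{k\ell/5}n^{o(k)}=n^{k/5+o(k)}$, and Theorem~\ref{thm:fifth} is proved. \qed

\begin{thebibliography}{99}
\small

\bibitem{ACKO} M.~Abo Khamis, G.~Chichirim, A.~Kormpa, and D.~Olteanu. The complexity of Boolean conjunctive queries with intersection joins. arXiv:2106.13342, 2021.

\bibitem{AR} S.~Ahal and Y.~Rabinovich. On complexity of the subpattern problem. \emph{SIAM J. Discrete Math.} 22, 2008.

\bibitem{AAAH} M.~H. Albert, R.~E.~L. Aldred, M.~D. Atkinson, and D.~A. Holton. Algorithms for pattern involvement in permutations. In \emph{ISAAC}, 2001.

\bibitem{BL} G.~Beniamini and N.~Lavee. Counting permutation patterns with multidimensional trees. In \emph{ICALP}, 2025. arXiv:2407.04971.

\bibitem{BKM} B.~A. Berendsohn, L.~Kozma, and D.~Marx. Finding and counting permutations via CSPs. \emph{Algorithmica} 83(8):2552--2577, 2021. arXiv:1908.04673.

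\bibitem{BBL} P.~Bose, J.~F. Buss, and A.~Lubiw. Pattern matching for permutations. \emph{Inf. Process. Lett.} 65, 1998.

\bibitem{CKS} M.~Cygan, {\L}.~Kowalik, and A.~Soca{\l}a. Improving TSP tours using dynamic programming over tree decompositions. \emph{ACM Trans. Algorithms} 15, 2019.

\bibitem{FGSS} F.~V. Fomin, S.~Gaspers, S.~Saurabh, and A.~A. Stepanov. On two techniques of combining branching and treewidth. \emph{Algorithmica} 54, 2009.

\bibitem{FH} F.~V. Fomin and K.~H{\o}ie. Pathwidth of cubic graphs and exact algorithms. \emph{Inf. Process. Lett.} 97, 2006.

\bibitem{Gaspers} S.~Gaspers. Path decompositions of sparse graphs via Gaussian sweeps and faster exponential algorithms. arXiv:2611.05146, 2026.

\bibitem{GR} P.~Gawrychowski and M.~Rzepecki. Faster exponential algorithm for permutation pattern matching. In \emph{SOSA}, pages 279--284, 2022.

\bibitem{GM} S.~Guillemot and D.~Marx. Finding small patterns in permutations in linear time. In \emph{SODA}, pages 82--101, 2014.

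\bibitem{HS} E.~Horowitz and S.~Sahni. Computing partitions with applications to the knapsack problem. \emph{J. ACM} 21, 1974.

\bibitem{Kozma19} L.~Kozma. Faster and simpler algorithms for finding large patterns in permutations. arXiv:1902.08809, 2019.

\bibitem{Kozma26} L.~Kozma. Faster \#PPM from faster \#3SAT. arXiv:2610.41048, 2026.

\bibitem{MP} B.~Monien and R.~Preis. Upper bounds on the bisection width of 3- and 4-regular graphs. \emph{J. Discrete Algorithms} 4:475--498, 2006.

\bibitem{Seidel} R.~Seidel. A new method for solving constraint satisfaction problems. In \emph{IJCAI}, 1981.

\bibitem{TGR} N.~Tziavelis, W.~Gatterbauer, and M.~Riedewald. Beyond equi-joins: ranking, enumeration and factorization. arXiv:2101.12158, 2021.

\end{thebibliography}

\end{document}
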